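\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Smat}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ThetaBody}{\operatorname{TH}}
\newcommand{\abl}{\operatorname{abl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\title{A direct proof of the lifted entropy splitting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
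We give a short, self-contained proof of the lifted entropy splitting lemma of Coutinho and Higino, both for theta bodies and for diagonally invariant cones of positive semidefinite matrices. The required matrix minimizes a weighted product of diagonal entries, and its Lagrange multiplier certifies the remaining properties. The proof does not use the entropy splitting theorem, the antiblocking theorem for theta bodies, or any equivalence between formulations of the theta function. For theta bodies, the first two follow as corollaries.
\end{abstract}

\section{Lifted entropy splitting}\label{sec:lifting}

The lemma of Coutinho and Higino~\cite{CH} provides a matrix that has the zero pattern of a graph, lies between a given rank-one projection and the identity, and has its diagonal in a theta body. We impose only the zero pattern and the lower bound, and make a weighted product of the diagonal entries as small as possible. The other two properties then hold automatically. Both can be read off from the Lagrange multiplier of the lower bound, whose Schur product with the minimizer is diagonal.

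Let $G=(V,E)$ be a finite simple graph with complement $\overline G$. The space $\Smat^V$ of real symmetric $V\times V$ matrices carries the inner product $\ip AB=\tr(AB)$, the entrywise product $A\circ B$, and the semidefinite order $\preceq$, with strict form $\prec$. The diagonal of $A$ is $\diag A$, and $D_a$ is the diagonal matrix with diagonal $a$, so that $aa^T\circ A=D_aAD_a$. Roots and quotients of vectors are taken entry by entry, and $\one=(1,\dots,1)^T$. The letter $p$ always denotes a probability vector in $\R_+^V$, and $v=\sqrt p$ is the corresponding unit vector.

The proofs of the two lifting theorems use three textbook facts. The first is the AM--GM inequality $\prod_i t_i^{p_i}\leq\sum_i p_it_i$ for positive $t_i$. The second is that two disjoint nonempty convex cones in a Euclidean space are separated by a hyperplane through the origin~\cite[Section~11]{Rockafellar}. The third is the Schur product theorem: if $A,B\succeq0$, then $A\circ B\succeq0$, and hence $\ip AB\geq0$.

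\subsection{Theta bodies and the known proof}

The theta body $\ThetaBody(G)$ consists of the vectors $x\in\R_+^V$ that have a \emph{certificate}, that is, a matrix $A\in\Smat^V$ with
\[
 A\succeq xx^T,\qquad \diag A=x,\qquad A_{ij}=0\quad(ij\in E).
\]
The maximum of $\one^Tx$ over this body is the Lov\'asz number $\vartheta(G)$; see~\cite{Lovasz,GLS}. For $C\subseteq\R_+^V$, the antiblocker $\abl(C)$ is the set of $y\geq0$ such that $x^Ty\leq1$ for all $x\in C$.

The proof in~\cite{CH}, the only earlier one we know, starts from two theorems. One is the entropy splitting theorem of Csisz\'ar, K\"orner, Lov\'asz, Marton, and Simonyi~\cite{CKLMS}. It factors $p$ as $x\circ y$ with $x\in C$ and $y\in\abl(C)$ whenever $C$ is a convex corner, meaning a compact, convex, down-closed subset of $\R_+^V$ with nonempty interior. The other is the identity
\begin{equation}\label{eq:abl}
 \abl(\ThetaBody(G))=\ThetaBody(\overline G)
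\end{equation}
of Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS}. Its usual proof runs through a cycle of five inequalities between formulations of the weighted theta function; see~\cite[Section~5]{Knuth} and~\cite{CST}. We use neither theorem.

\subsection{A minimizer and its multiplier}

The first lemma is the Lagrange multiplier rule for one minimization problem. We derive it from separation.

\begin{lemma}\label{lem:multiplier}
Let $p>0$, and let $\cA\subseteq\Smat^V$ be a closed convex cone containing $I$. There are $R\in\cA$ and $S\succeq0$ such that $R\succeq vv^T$, $v^TSv=1$, and
\begin{equation}\label{eq:multiplier}
 \ip SX\leq\ell(X):=\sum_i p_i\frac{X_{ii}}{R_{ii}}
 \qquad\text{for all }X\in\cA.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ minimize
\[
 f(X)=\prod_i X_{ii}^{p_i}
 \qquad\text{subject to}\qquad X\in\cA,\quad X\succeq vv^T.
\]
The identity is feasible. Feasible matrices are positive semidefinite with $X_{ii}\geq p_i>0$, so those with $f\leq1$ form a compact set, and $R$ exists.

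Suppose that some $X\in\cA$ satisfies $X\succ\ell(X)vv^T$. Since $\ell(R)=1$, adding a large multiple of $R$ preserves this inequality and makes $\ell(X)$ positive. We may therefore scale to $\ell(X)=1$. Then $tX$ is feasible for some $0<t<1$, and AM--GM gives $f(tX)/f(R)\leq\ell(tX)=t<1$, a contradiction.

Thus the convex cone $\{X-\ell(X)vv^T:X\in\cA\}$ misses the cone of positive definite matrices. Separating them gives a nonzero $S\succeq0$ with $\ip SX\leq\ell(X)\,v^TSv$ on $\cA$. The choice $X=I$ shows that $v^TSv>0$, and we scale $S$ so that $v^TSv=1$.
\end{proof}

The second lemma passes a bound from $R$ to $S$ and back.

\begin{lemma}\label{lem:schur}
Let $p>0$, $R\succeq vv^T$, $S\succeq0$, and $v^TSv=1$. If $R\circ S\preceq D_p$, then $S\succeq vv^T$ and $R\preceq I$.
\end{lemma}

\begin{proof}
By the Schur product theorem,
\begin{equation}\label{eq:schur}
 D_vSD_v=vv^T\circ S\preceq R\circ S\preceq D_v^2,
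\end{equation}
so $S\preceq I$. As $v^TSv=1$, the vector $v$ is an eigenvector of $S\succeq0$ with eigenvalue one, and hence $S\succeq vv^T$. We can now exchange $R$ and $S$ in~\eqref{eq:schur}, which gives $R\preceq I$.
\end{proof}

\subsection{The lifting for the theta body}

\begin{theorem}[{\cite[Lemma~1.2]{CH}}]\label{thm:graph}
For every graph $G$ and every probability vector $p\in\R_+^V$, some $R\in\Smat^V$ satisfies
\[
 \sqrt p\,\sqrt p^{\,T}\preceq R\preceq I,\qquad
 R_{ij}=0\ (ij\in E),\qquad
 \diag R\in\ThetaBody(\overline G).
\]
Any such matrix has $R\sqrt p=\sqrt p$ and $\tr R\leq\vartheta(\overline G)$.
\end{theorem}

\begin{proof}
We may assume $p>0$: otherwise, work in the subgraph induced by the support of $p$, and pad both $R$ and the certificate of its diagonal with zeros.

Apply Lemma~\ref{lem:multiplier} to the linear space $\cA$ of symmetric matrices vanishing on $E$, and put $y=\diag R$. Since $\cA=-\cA$, inequality~\eqref{eq:multiplier} is an equality. Comparing coefficients, we find that $S_{ii}=p_i/y_i$ and that $S$ vanishes on the edges of $\overline G$. Hence $R\circ S=D_p$, and Lemma~\ref{lem:schur} gives $R\preceq I$ and $S\succeq vv^T$. The matrix $D_{y/v}SD_{y/v}$ dominates $yy^T$, has diagonal $y$, and vanishes on the edges of $\overline G$. It therefore certifies $y\in\ThetaBody(\overline G)$.

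For the last assertion, $v^TRv=1$ and $R\preceq I$ force $Rv=v$, and $\tr R=\one^T\diag R\leq\vartheta(\overline G)$.
\end{proof}

\subsection{Related ideas and organization}

Several ingredients come from earlier work. In the variables $x_i=p_i/X_{ii}$, the function $\log f$ is, up to a constant, the objective that defines the entropy of a convex corner~\cite{CKLMS}. Marton~\cite{Marton} studied this entropy for theta bodies. The separation step is the standard argument for semidefinite duality, applied to theta already in~\cite{Lovasz}, and rescaling certificates by diagonal matrices is standard as well~\cite{CST}. The passage from $S\succeq vv^T$ to $R\preceq I$ is the Schur product step of~\cite{CH}.

The saving comes from optimizing over $R$ itself. The proof in~\cite{CH} first splits $p$ into two vectors, and then needs~\eqref{eq:abl} to recover a matrix from the second vector. Here that matrix is the multiplier. It is initially known only to be positive semidefinite, but the first half of Lemma~\ref{lem:schur} supplies its rank-one lower bound. No property of theta bodies beyond their definition is needed.

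Section~\ref{sec:duality}, which is not used elsewhere, recovers the two inputs of the earlier proof. Section~\ref{sec:cones} deduces the general form of the lifting from the same two lemmas.

\section{Entropy splitting and antiblocking duality}\label{sec:duality}

We first return from matrices to vectors.

\begin{corollary}\label{cor:splitting}
Every probability vector $p$ equals $x\circ y$ for some $x\in\ThetaBody(G)$ and $y\in\ThetaBody(\overline G)$.
\end{corollary}

\begin{proof}
Take $R$ from Theorem~\ref{thm:graph} and let $y=\diag R\geq p$. Put $d_i=v_i/y_i$ on the support of $p$, and $d_i=0$ elsewhere. Then $x=d\circ v$ satisfies $x\circ y=p$, and $D_dRD_d$ is a certificate for it.
\end{proof}

That such factorizations imply an antiblocking relation is an idea of~\cite{CKLMS}. For this step we use the standard facts that theta bodies are convex corners and that $\abl(\abl(C))=C$ for every convex corner $C$; see~\cite{CST}.

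\begin{corollary}[\cite{GLS}]
The identity~\eqref{eq:abl} holds for every graph $G$.
\end{corollary}

\begin{proof}
If $A$ and $B$ certify $x\in\ThetaBody(G)$ and $y\in\ThetaBody(\overline G)$, then $(x^Ty)^2\leq\ip AB=x^Ty$. Thus $\ThetaBody(\overline G)\subseteq\abl(\ThetaBody(G))$.

Conversely, let $w\in\abl(\ThetaBody(G))$, and consider any $a\in\abl(\ThetaBody(\overline G))$ with $s=a^Tw>0$. Factor $p=(a\circ w)/s$ as in Corollary~\ref{cor:splitting}. By Cauchy--Schwarz,
\[
 \sqrt s=\sum_i\sqrt{w_ix_i\,a_iy_i}\leq\sqrt{(w^Tx)(a^Ty)}\leq1.
\]
Hence $w\in\abl(\abl(\ThetaBody(\overline G)))=\ThetaBody(\overline G)$.
\end{proof}

\section{The lifting for diagonally invariant cones}\label{sec:cones}

Let $\cK\subseteq\Smat^V$ be a closed convex cone of positive semidefinite matrices. Suppose that $D_d\in\cK$ and $D_dXD_d\in\cK$ for all $d\geq0$ and $X\in\cK$. Its analogue of the theta body is
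\[
 \cC_{\cK}=\{x\in\R_+^V:\ X\succeq xx^T\text{ and }\diag X=x
                         \text{ for some }X\in\cK\},
\]
and we again call $X$ a certificate for $x$.

Coutinho and Higino treat this setting by a separate argument. It combines entropy splitting, a limit in $p$, and two results of de Carli Silva and Tun\c{c}el~\cite{CST}: the fact that $\cC_{\cK}$ is a convex corner, and a trace-one formula for its support function. None of these is needed below. We do borrow the observation from~\cite[Section~4.1]{CH} that a copositive quadratic form vanishing at a positive vector is positive semidefinite, which appears here through the parallelogram law.

\begin{theorem}[{\cite[Lemma~4.1]{CH}}]\label{thm:cone}
For every cone $\cK$ as above and every probability vector $p\in\R_+^V$, some $R\in\cK$ satisfies
\[
 \sqrt p\,\sqrt p^{\,T}\preceq R\preceq I,\qquad
 \diag R\in\abl(\cC_{\cK}).
\]
Any such matrix has $R\sqrt p=\sqrt p$.
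\end{theorem}

\begin{proof}
Let $U$ be the support of $p$. The cone $\cK_U=\{X\in\Smat^U:X\oplus0\in\cK\}$ satisfies the same hypotheses as $\cK$. Congruence by the diagonal projection onto $U$ shows that each vector of $\cC_{\cK}$ restricts to a vector of $\cC_{\cK_U}$. A solution for $\cK_U$, padded with zeros, is therefore a solution for $\cK$, and we may assume $p>0$.

Apply Lemma~\ref{lem:multiplier} with $\cA=\cK$. By~\eqref{eq:multiplier}, the quadratic form
\[
 q(d)=d^T(D_p-R\circ S)d=\ell(D_dRD_d)-\ip S{D_dRD_d}
\]
is nonnegative for $d\geq0$, while $q(\one)=1-\ip SR\leq1-v^TSv=0$. For every $d\in[-1,1]^V$ it follows that
\[
 2q(d)=q(\one+d)+q(\one-d)-2q(\one)\geq0.
\]
Thus $R\circ S\preceq D_p$, and Lemma~\ref{lem:schur} gives $R\preceq I$ and $S\succeq vv^T$.

Put $y=\diag R$, and let $X$ certify $x\in\cC_{\cK}$. Applying~\eqref{eq:multiplier} to $Y=D_{y/v}XD_{y/v}\in\cK$ yields
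\[
 (x^Ty)^2\leq y^TXy=v^TYv\leq\ip SY\leq\ell(Y)=x^Ty.
\]
So $x^Ty\leq1$, which proves $y\in\abl(\cC_{\cK})$. Finally, $v^TRv=1$ and $R\preceq I$ give $Rv=v$.
\end{proof}

\end{document}
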